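\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[dvipsnames]{xcolor}
\usepackage[colorlinks=true,linkcolor=MidnightBlue,citecolor=MidnightBlue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\defin}[1]{\textcolor{Maroon}{\emph{#1}}}
\newcommand{\cartprod}{\mathbin{\Box}}
\newcommand{\med}{\mathsf{median}}

\title{A short proof of the median characterization of chordality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A graph is \emph{chordal} if all of its induced cycles are triangles, and the
\emph{chordality} of a graph $G$ is the least number of chordal graphs on $V(G)$
whose intersection is $G$. In 2024, Chaniotis, Miraftab, and Spirkl showed that
the chordality of $G$ is the least $k$ for which $G$ can be represented by convex
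sets in a median graph of tree-dimension $k$, and they gave three further
descriptions of this number.

We give a short proof of their theorem. The original argument combines a
decomposition theorem of Stavropoulos, the Helly property, and an induction over
the $k$ trees. We replace all three by one observation: if two convex sets of the
median graph have intersecting projections on one of the trees, then a closest
pair of vertices of the two sets agrees in that coordinate.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

All graphs in this note are finite and simple, and undefined terms are as in
\cite{west}. We write $[k]$ for $\{1,\ldots,k\}$. Every minimum that defines a
graph parameter is taken over the positive integers. A \defin{non-edge} of a graph
$G$ is a pair of distinct non-adjacent vertices, and a \defin{completion} of $G$
is a supergraph of $G$ with vertex set $V(G)$.

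Let $X$ be a connected graph with distance function $d_X$. For $x,y\in V(X)$, let
\[
I_X(x,y):=\{z\in V(X): d_X(x,z)+d_X(z,y)=d_X(x,y)\}
\]
be the set of vertices on shortest $(x,y)$-paths. A set $C\subseteq V(X)$ is
\defin{convex} if $I_X(x,y)\subseteq C$ whenever $x,y\in C$, and a subgraph is
convex if its vertex set is. A nonempty convex set induces a connected subgraph.
In a tree, the nonempty convex sets are precisely the vertex sets of subtrees.

A \defin{representation} of a graph $H$ in $X$ is a family $(C^v)_{v\in V(H)}$ of
nonempty convex subsets of $V(X)$, repetitions allowed, such that distinct
vertices $u$ and $v$ are adjacent in $H$ if and only if
$C^u\cap C^v\neq\emptyset$. Thus $H$ has a representation in $X$ exactly when it
is the \defin{intersection graph} of a family of convex subgraphs of $X$. The
\defin{bag} of a vertex $x\in V(X)$ is the set $\{v\in V(H):x\in C^v\}$.

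A graph is \defin{chordal} if it has no induced cycle on four or more vertices.
The following classical theorem from the 1970s is the only outside result that our
proof uses.

\begin{theorem}[Buneman \cite{buneman}, Gavril \cite{gavril}, and Walter \cite{walter}]
\label{thm:subtrees}
A graph is chordal if and only if it has a representation in a tree.
\end{theorem}

The \defin{chordality} of a graph $G$ is the least $k$ such that $G$ is the
intersection of $k$ chordal graphs on $V(G)$. This parameter was studied by
Cozzens and Roberts \cite{cozzens}, and its present name comes from McKee and
Scheinerman \cite{mckee}. It is always finite: a complete graph with at most one
edge removed is chordal, and every graph is an intersection of such graphs.

A \defin{tree-decomposition} of $G$ is a representation $(S^v)_{v\in V(G)}$, in a
tree, of a chordal completion of $G$. It \defin{separates} the non-edge $\{u,v\}$
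if $S^u\cap S^v=\emptyset$. A family of tree-decompositions of $G$ is
\defin{non-edge-separating} if each non-edge of $G$ is separated by one of its
members.

In 2024, Chaniotis, Miraftab, and Spirkl \cite{cms} extended
Theorem~\ref{thm:subtrees} to every value of the chordality. We state their result
now, and define the remaining terms in Section~\ref{sec:median}.

\begin{theorem}[{Chaniotis, Miraftab, and Spirkl, \cite[Theorem 1.1]{cms}}]
\label{thm:main}
For every graph $G$, the following five numbers are equal:
\begin{enumerate}
\item the chordality $c_1$ of $G$;
\item the least size $c_2$ of a non-edge-separating family of tree-decompositions
of $G$;
\item the least integer $c_3$ such that $G$ is the intersection graph of a family
of convex subgraphs of a Cartesian product of $c_3$ trees;
\item the least integer $c_4$ such that $G$ is the intersection graph of a family
of convex subgraphs of a median graph of tree-dimension $c_4$;
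\item the tree-median-dimension $c_5$ of $G$.
\end{enumerate}
\end{theorem}

The substance of Theorem~\ref{thm:main} lies in the inequality $c_2\leq c_4$. The
only earlier proof that we know is that of \cite{cms}.\footnote{Our description
and numbering follow the arXiv version of \cite{cms}.} It first obtains
tree-decompositions from a theorem of Stavropoulos
\cite[Lemma 6.1, Theorem 6.7]{thesis}. It then shows that they separate all
non-edges, by an induction that makes two vertices of the median graph agree in
one more coordinate at a time. Each step traces the projections of a shortest
path, applies the Helly property of subtrees to find an auxiliary vertex on that
path, and moves the two vertices to suitable medians.

In Section~\ref{sec:median} we prove Theorem~\ref{thm:main} without the theorem of
Stavropoulos, the Helly property, the auxiliary vertices, or the induction. We
choose a closest pair of vertices of two convex sets, and a single line of
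equalities then deals with every coordinate.

Several ingredients are due to others. Taking products of tree-decompositions, and
projecting back to the factors, are constructions of Stavropoulos
\cite{medianwidth,thesis}. Using medians to make coordinates agree is an idea from
\cite{cms}. The property of closest pairs that we use, and reprove, is the
standard \emph{gate} property of convex sets in median graphs; see Dress and
Scharlau \cite{dress} for the theory of gated sets. Finally, our
Lemma~\ref{lem:projections} is a close relative of the known Kakutani separation
property of median graphs (see, for example, \cite[Section 3.2]{macmanus}), which
we do not use. What we contribute is the direct argument.

\section{Characterizing the graphs of chordality \texorpdfstring{$k$}{k}}
\label{sec:median}

This section contains the proof of Theorem~\ref{thm:main}, followed by the
corresponding statement for boxicity. We start with the postponed definitions.

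A connected graph $M$ is a \defin{median graph} if, for all $x,y,z\in V(M)$, the
set $I_M(x,y)\cap I_M(x,z)\cap I_M(y,z)$ consists of a single vertex, denoted by
$\med(x,y,z)$. This condition holds automatically when two of $x,y,z$ coincide.
Every tree is a median graph.

The \defin{Cartesian product} $P=T_1\cartprod\cdots\cartprod T_k$ of trees
$T_1,\ldots,T_k$ has vertex set $V(T_1)\times\cdots\times V(T_k)$. Two vertices
are adjacent in $P$ if they differ in exactly one coordinate $i$, and their $i$-th
coordinates are adjacent in $T_i$. We write $x_i$ for the $i$-th coordinate of
$x\in V(P)$, and $A_i:=\{x_i:x\in A\}$ for the $i$-th \defin{projection} of a set
$A\subseteq V(P)$.

An \defin{isometric embedding} of a connected graph $M$ into $P$ is a
distance-preserving map from $V(M)$ to $V(P)$. When such a map is given, we
identify each vertex of $M$ with its image. The \defin{tree-dimension} of $M$ is
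the least $k$ such that $M$ embeds isometrically into a Cartesian product of $k$
trees.

\subsection{Tree-median-dimension and products of trees}
\label{sub:products}

The next notions go back to Stavropoulos \cite{thesis}, and we use the names given
to them in \cite{cms}. A \defin{$k$-tree-median-decomposition} of a graph $G$ is a
representation of a completion of $G$ in a median graph of tree-dimension $k$. It
is \defin{complete} if all of its bags are cliques of $G$. The
\defin{tree-median-dimension} of $G$ is the least $k$ for which a complete
$k$-tree-median-decomposition of $G$ exists.

We need two folklore facts about products (see, for example,
\cite[Section 2]{medianwidth}), and we include their proof.

\begin{lemma}
\label{lem:products}
Let $P=T_1\cartprod\cdots\cartprod T_k$ be a Cartesian product of trees.
\begin{enumerate}
\item If $S_i$ is convex in $T_i$ for each $i\in[k]$, then
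$S_1\times\cdots\times S_k$ is convex in $P$.
\item The graph $P$ is a median graph, and $\med(x,y,z)_i=\med(x_i,y_i,z_i)$ for
all $x,y,z\in V(P)$ and $i\in[k]$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:products}]
An edge of $P$ moves one coordinate along an edge of its tree, and the coordinates
can be moved one after another. Hence $d_P(x,y)=\sum_{i\in[k]}d_{T_i}(x_i,y_i)$.
The inequality $d_P(x,y)\leq d_P(x,z)+d_P(z,y)$ is therefore a sum of $k$ triangle
inequalities, and it is tight exactly when all of them are. That is,
\[
I_P(x,y)=I_{T_1}(x_1,y_1)\times\cdots\times I_{T_k}(x_k,y_k).
\]
This gives the first statement. It also shows that
$I_P(x,y)\cap I_P(x,z)\cap I_P(y,z)$ is the product of the $k$ singletons
$\{\med(x_i,y_i,z_i)\}$, which gives the second.
\end{proof}

\subsection{A proof of the characterization}
\label{sub:proof}

The proof of Theorem~\ref{thm:main} rests on the following lemma.

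\begin{lemma}
\label{lem:projections}
Let $M$ be a median graph isometrically embedded into a Cartesian product of trees
$P=T_1\cartprod\cdots\cartprod T_k$, and let $A$ and $B$ be nonempty convex sets
of $M$. If $A_i\cap B_i\neq\emptyset$ for every $i\in[k]$, then
$A\cap B\neq\emptyset$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:projections}]
Since the embedding is isometric, we have $I_M(x,y)\subseteq I_P(x,y)$ for all
$x,y\in V(M)$. So medians in $M$ are also medians in $P$, and by
Lemma~\ref{lem:products} they are computed coordinatewise.

Choose $a\in A$ and $b\in B$ with $d_M(a,b)$ minimum. For every $x\in A$, the
vertex $\med(a,b,x)$ belongs to $I_M(a,x)\subseteq A$ and lies on a shortest
$(a,b)$-path. It must be $a$, since every other vertex of that path is closer to
$b$. Symmetrically, $\med(a,b,y)=b$ for every $y\in B$.

Now let $i\in[k]$, and take $x\in A$ and $y\in B$ with $x_i=y_i$. Then
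\[
a_i=\med(a_i,b_i,x_i)=\med(a_i,b_i,y_i)=b_i.
\]
As this holds for every $i\in[k]$, we have $a=b$.
\end{proof}

We can now deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that $c_1=c_2\geq c_3\geq c_4=c_5$, and then that $c_2\leq c_4$. Since
$c_1$ is finite, the first chain also shows that all five numbers are finite.

\medskip\noindent
\emph{$c_1=c_2$.} The intersection of $k$ graphs on $V(G)$ is $G$ if and only if
they are all completions of $G$ and each non-edge of $G$ is a non-edge of one of
them. By Theorem~\ref{thm:subtrees}, $k$ chordal graphs with this property exist
if and only if $G$ has a non-edge-separating family of $k$ tree-decompositions.

\medskip\noindent
\emph{$c_2\geq c_3$.} Take a non-edge-separating family of $k$
tree-decompositions of $G$, the $i$-th being $(S_i^v)_{v\in V(G)}$ in a tree
$T_i$. Distinct vertices $u$ and $v$ are adjacent in $G$ if and only if
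$S_i^u\cap S_i^v\neq\emptyset$ for every $i\in[k]$. Hence the sets
$S_1^v\times\cdots\times S_k^v$, which are convex by Lemma~\ref{lem:products},
form a representation of $G$ in $T_1\cartprod\cdots\cartprod T_k$.

\medskip\noindent
\emph{$c_3\geq c_4$.} A Cartesian product of $k$ trees has tree-dimension at most
$k$, and it is a median graph by Lemma~\ref{lem:products}.

\medskip\noindent
\emph{$c_4=c_5$.} In a representation of a completion $H$ of $G$, two distinct
vertices share a bag if and only if they are adjacent in $H$. So all bags are
cliques of $G$ if and only if $H=G$. Thus the complete
$k$-tree-median-decompositions of $G$ are exactly the representations of $G$ in
median graphs of tree-dimension $k$.

\medskip\noindent
\emph{$c_2\leq c_4$.} Let $(C^v)_{v\in V(G)}$ be a representation of $G$ in a
median graph $M$ that is isometrically embedded into a product of trees
$T_1\cartprod\cdots\cartprod T_k$, where $k=c_4$. Fix $i\in[k]$. Each $C^v$
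induces a connected subgraph of $M$, and the ends of an edge of $M$ have equal or
adjacent $i$-th coordinates. So each projection $C^v_i$ induces a subtree of
$T_i$. The graph represented by $(C^v_i)_{v\in V(G)}$ is chordal by
Theorem~\ref{thm:subtrees}, and it is a completion of $G$ because intersecting
sets have intersecting projections. We thus have $k$ tree-decompositions of $G$.
If $\{u,v\}$ is a non-edge of $G$, then $C^u\cap C^v=\emptyset$, and
Lemma~\ref{lem:projections} gives an $i\in[k]$ with $C^u_i\cap C^v_i=\emptyset$.
Hence this family is non-edge-separating.
\end{proof}

We close with the analogue for boxicity, which is also stated in \cite{cms}. An
\defin{interval graph} is a graph that has a representation in a path, and the
\defin{boxicity} \cite{roberts} of $G$ is the least number of interval graphs on
$V(G)$ whose intersection is $G$. It is finite, because a complete graph with at
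most one edge removed is an interval graph. Define \defin{path-decompositions},
\defin{path-dimension}, and \defin{path-median-dimension} by replacing trees with
paths, and chordal graphs with interval graphs, in the definitions above. With the
same replacements, and with the definition of interval graphs in place of
Theorem~\ref{thm:subtrees}, the proof of Theorem~\ref{thm:main} gives the
following.

\begin{theorem}[Chaniotis, Miraftab, and Spirkl, \cite{cms}]
\label{thm:boxicity}
For every graph $G$, the following five numbers are equal:
\begin{enumerate}
\item the boxicity of $G$;
\item the least size of a non-edge-separating family of path-decompositions of $G$;
\item the least $k$ such that $G$ has a representation in a Cartesian product of
$k$ paths;
\item the least $k$ such that $G$ has a representation in a median graph of
path-dimension $k$;
\item the path-median-dimension of $G$.
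\end{enumerate}
\end{theorem}

\begin{thebibliography}{99}

\bibitem{buneman}
P.~Buneman. A characterisation of rigid circuit graphs.
\emph{Discrete Mathematics} 9 (1974), 205--212.

\bibitem{cms}
A.~Chaniotis, B.~Miraftab, and S.~Spirkl. Graphs of bounded chordality.
\emph{Electronic Journal of Combinatorics} 32(4) (2025), \#P4.7.
arXiv:2404.05992.

\bibitem{cozzens}
M.~B.~Cozzens and F.~S.~Roberts. On dimensional properties of graphs.
\emph{Graphs and Combinatorics} 5 (1989), 29--46.

\bibitem{dress}
A.~W.~M.~Dress and R.~Scharlau. Gated sets in metric spaces.
\emph{Aequationes Mathematicae} 34 (1987), 112--120.

\bibitem{gavril}
F.~Gavril. The intersection graphs of subtrees in trees are exactly the chordal
graphs. \emph{Journal of Combinatorial Theory, Series B} 16 (1974), 47--56.

\bibitem{macmanus}
J.~P.~MacManus and B.~Miraftab. Vertex cuts and median decompositions.
arXiv:2606.19473, 2026.

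\bibitem{mckee}
T.~A.~McKee and E.~R.~Scheinerman. On the chordality of a graph.
\emph{Journal of Graph Theory} 17 (1993), 221--232.

\bibitem{roberts}
F.~S.~Roberts. On the boxicity and cubicity of a graph. In
\emph{Recent Progress in Combinatorics}, Academic Press, 1969, 301--310.

\bibitem{medianwidth}
K.~Stavropoulos. On the medianwidth of graphs. arXiv:1512.01104, 2015.

\bibitem{thesis}
K.~Stavropoulos. \emph{On Graph Sparsity and Structure: Colourings and Graph
Decompositions}. Ph.D. thesis, RWTH Aachen University, 2016.

\bibitem{walter}
J.~R.~Walter. Representations of chordal graphs as subtrees of a tree.
\emph{Journal of Graph Theory} 2 (1978), 265--267.

\bibitem{west}
D.~B.~West. \emph{Combinatorial Mathematics}. Cambridge University Press, 2020.

\end{thebibliography}

\end{document}
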